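\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Proof of MacDougall's Conjecture on vertex-magic graphs\\ for all large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph $G$ is \emph{vertex-magic} if its vertices and edges can be labeled bijectively with $1,2,\dots,|V(G)|+|E(G)|$ so that the label of a vertex and the labels of its edges add up to the same number at every vertex. MacDougall conjectured that every regular graph of degree at least $2$ is vertex-magic, except for the disjoint union of two triangles. We prove the conjecture for all $d$-regular graphs with $d\geq 10^{10}$, with no assumption on their order or connectivity. In fact, the sums at the vertices of such a graph can be prescribed independently of one another, anywhere in an interval of $2|V(G)|+1$ integers. A separate argument proves the conjecture for every degree $d\equiv 3 \pmod 4$, and so for all cubic graphs.
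\end{abstract}

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices, and put $N=n+|E(G)|$. A \emph{total labeling} of $G$ is a bijection $f:V(G)\cup E(G)\to\{1,2,\dots,N\}$. The \emph{weight} of a vertex $v$ is
\[
w_f(v)=f(v)+\sum_{u:\,uv\in E(G)}f(uv).
\]
If all vertices have the same weight, then $f$ and $G$ are called \emph{vertex-magic}, and the common weight is a \emph{magic constant} of $G$.

These labelings were introduced by MacDougall, Miller, Slamin and Wallis~\cite{MMSW}. They showed that a small difference between degrees can already be an obstruction: $K_{a,b}$ is not vertex-magic if $|a-b|\geq 2$. Among regular graphs, those of degree $1$ are clearly not vertex-magic, and neither is the disjoint union $2K_3$ of two triangles. MacDougall proposed that there are no other exceptions.

\begin{conjecture}[\cite{Mac}, see also \cite{GM,KM}]\label{conj}
Every $d$-regular graph with $d\geq 2$, other than $2K_3$, is vertex-magic.
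\end{conjecture}

Much of the literature on vertex-magic graphs concerns this problem; see the monograph~\cite{MW} and the survey~\cite{Gal}. Labelings were constructed for cycles and for $K_{a,a}$ in~\cite{MMSW}, for complete graphs by Lin and Miller~\cite{LM}, and for a large family of cubic graphs by McQuillan~\cite{McQ}. Wallis~\cite{Wal} treated disjoint copies of a vertex-magic regular graph. The closest general result is due to Gray, who found a way of adding an arbitrary $2$-factor to a suitably labeled graph. It has the following consequence.

\begin{theorem}[Gray~\cite{Gray}]
Every Hamiltonian regular graph of odd order is vertex-magic.
\end{theorem}

Gray and MacDougall~\cite{GM} extended this method to several classes of graphs of even order, and Kimberley and MacDougall~\cite{KM} used it to verify the conjecture for small odd orders. All these constructions need a special structure or a special spanning subgraph. To our knowledge, Conjecture~\ref{conj} has not been established in full for any single degree.

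Our main result settles the conjecture for all but finitely many degrees. It shows more generally that every choice of weights close to the natural average is attained.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular graph on $n$ vertices with $d\geq 10^{10}$. For every function $\tau:V(G)\to\{-n,\dots,n\}$ there is a total labeling $f$ of $G$ such that
\[
w_f(v)=(d+1)\lceil N/2\rceil+\tau(v)\qquad\text{for all } v\in V(G).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Every $d$-regular graph on $n$ vertices with $d\geq 10^{10}$ is vertex-magic, and has at least $2n+1$ different magic constants.
\end{corollary}

For one residue class of degrees we need no lower bound on $d$.

\begin{theorem}\label{thm:three}
Every $d$-regular graph with $d\equiv 3\pmod 4$ is vertex-magic, with magic constant $(d+1)(2N+3)/4$.
\end{theorem}

\begin{corollary}\label{cor:cubic}
Every cubic graph is vertex-magic.
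\end{corollary}

The proof of Theorem~\ref{thm:main} adapts the scheme with which Przyby{\l}o and Wei~\cite{PW}, building on~\cite{P}, bounded the irregularity strength of regular graphs. They use the local lemma to set aside a small set $S$ of vertices, and first make the weights outside $S$ approximately right. They then make these weights exact through the edges leading to $S$, and deal with $S$ last. Two new difficulties arise here. Every label has to be used exactly once, and the vertices of $S$ also need exact weights, where in~\cite{PW} distinct weights suffice. We overcome the first by placing the surplus labels on edges inside $S$. For the second we give each vertex of $S$ a bounded number of private neighbors, whose vertex labels compensate for changes on the edges to $S$. Compensation of this kind goes back to Kalkowski's algorithm, cf.~\cite{KKP}. Both of our proofs also alternate small and large labels along an Euler trail, a standard device for supermagic graphs, see e.g.~\cite{Iv}.

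\section{Proof of main results}
\subsection{Preliminaries}
An \emph{element} of $G$ is a vertex or an edge. The elements \emph{at} a vertex $v$ are $v$ itself and the edges incident with it. We write $\deg_U(v)$ for the number of neighbors that $v$ has in a set $U$. Intervals of labels consist of integers. The first two lemmas are standard, see~\cite{AS}.

\begin{lemma}[Chernoff Bound]\label{chernoff}
If $X$ is binomial with parameters $d$ and $p$, then $\Pr(|X-dp|\geq t)\leq 2e^{-2t^2/d}$ for all $t>0$.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma]\label{LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $r$ of the others. If $ep(r+1)\leq 1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}\label{flow}
Let $F$ be a bipartite graph with sides $X$ and $Y$, in which all degrees in $X$ are at least $a$ and all degrees in $Y$ are at most $b$. Let $k,\ell$ be positive integers with $k\leq a$ and $kb/a\leq \ell$. Then $F$ has a spanning subgraph in which all degrees in $X$ equal $k$ and all degrees in $Y$ are at most $\ell$.
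\end{lemma}
\begin{proof}
Send $k/\deg_F(x)\leq 1$ units of flow along every edge leaving a vertex $x\in X$. Every vertex of $X$ sends exactly $k$ units, and every vertex of $Y$ receives at most $\ell$. By the integrality theorem for flows, there is a flow with these properties whose values on the edges are $0$ and $1$.
\end{proof}

\subsection{Random vertex partition and reserved elements}
From now until the end of the proof of Theorem~\ref{thm:main}, we fix $G$ and $\tau$ as in that theorem. In particular $n>d\geq 10^{10}$. Subtracting $\lceil N/2\rceil$ from every label lowers every weight by $(d+1)\lceil N/2\rceil$. We may therefore take as labels the first $N$ terms of the sequence
\begin{equation}\label{seq}
0,\ 1,\ -1,\ 2,\ -2,\ 3,\ -3,\ \dots,
\end{equation}
and our goal is to give every vertex $v$ the weight $\tau(v)$.

We split $V(G)$ into a small set $S$ and a big set $B$, and reserve a bounded number of elements at every vertex. Step 1 labels the unreserved elements so that their sum at each vertex is small. Step 2 gives the vertices of $B$ their exact weights, at the cost of errors of order $n$ on $S$. Step 3 removes these errors and leaves the weights in $B$ unchanged.

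\begin{lemma}\label{partition}
There is a partition $V(G)=S\cup C\cup R$ such that every vertex $v$ satisfies
\[
d/800\leq \deg_S(v)\leq d/200,\qquad \deg_C(v)\geq d/3,\qquad \deg_R(v)\geq d/3.
\]
Moreover, $n/800\leq |S|\leq n/200$.
\end{lemma}
\begin{proof}
Place the vertices independently in $S$, $C$ and $R$ with probabilities $1/400$, $199/400$ and $1/2$, respectively. Let $\mathcal E_v$ be the event that one of $\deg_S(v)$, $\deg_C(v)$, $\deg_R(v)$ differs from its expectation by at least $d/800$. By Lemma~\ref{chernoff}, $\Pr(\mathcal E_v)\leq 6e^{-d/320000}$. The event $\mathcal E_v$ is mutually independent of the events $\mathcal E_u$ for which $u$ and $v$ have no common neighbor, hence of all but at most $d^2$ others. Since $6e(d^2+1)e^{-d/320000}<1$ for $d\geq 10^{10}$, Lemma~\ref{LLL} gives a partition for which no $\mathcal E_v$ occurs. This partition satisfies the degree bounds. The bounds on $|S|$ follow from $d|S|=\sum_v\deg_S(v)$.
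\end{proof}

Fix such a partition and put $B=C\cup R$.

\begin{lemma}\label{reserve}
We can reserve pairwise distinct elements of $G$ as in (1)--(3) below, so that the number of unreserved elements at every vertex is even.
\begin{enumerate}
\item[(1)] For every $s\in S$ we reserve $47$ of its neighbors in $C$, called the \emph{helpers} of $s$, and the edges joining them to $s$, called their \emph{links}. No vertex is a helper of two vertices of $S$.
\item[(2)] For every $v\in B$ we reserve two or three edges from $v$ to $S$, called the \emph{correcting edges} of $v$. Every vertex of $S$ is incident with at most $3000$ correcting edges.
\item[(3)] We reserve $27n$ edges inside $S$, at most $216000$ of them at any vertex, and some of the vertices of $S$. These elements are called \emph{spare}.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{flow} to the edges between $X=S$ and $Y=C$, with $a=d/3$, $b=d/200$, $k=47$ and $\ell=1$.

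For (2), consider the edges between $X=B$ and $Y=S$ that are not links. Every vertex of $B$ is incident with at least $d/800-1\geq d/1000$ of them. Apply Lemma~\ref{flow} with $a=d/1000$, $b=d$, $k=3$ and $\ell=3000$. Of the three edges obtained at $v\in B$, reserve either two or all three, so that an even number of elements at $v$ remain unreserved.

For (3), note that $G[S]$ has at least $nd/1280000$ edges and maximum degree at most $d/200$. By Vizing's theorem its edges can be partitioned into $\lfloor d/160\rfloor$ matchings, some possibly empty. The $216000$ largest of them together contain at least
\[
216000\cdot\frac{160}{d}\cdot\frac{nd}{1280000}=27n
\]
edges, and we reserve exactly $27n$ of these. Finally, we reserve a vertex $s\in S$ whenever the number of unreserved elements at $s$ would otherwise be odd.
\end{proof}

For every $s\in S$, call $31$ of its helpers \emph{fine} and denote them by $h_0(s),\dots,h_{30}(s)$. Its other $16$ helpers are \emph{coarse}.

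\subsection{Assigning labels}
We begin by dividing the labels into three groups. Call a reserved element \emph{small} if it is neither a coarse helper nor the link of one. The number $p$ of small elements satisfies
\[
27n\leq p\leq 62|S|+3n+27n+|S|\leq 31n.
\]
These elements will receive the first $p$ terms of~(\ref{seq}), which we call the \emph{small labels}. All integers in $[-13n,13n]$ are small labels, and all small labels lie in $[-16n,16n]$.

Next, let $D=2^{30}$ and
\[
x_j=16n+jD\qquad\text{for } 1\leq j\leq 8|S|.
\]
The four consecutive terms $x_j,\,-x_j,\,x_j+1,\,-x_j-1$ of~(\ref{seq}) form \emph{block $j$}. The blocks are disjoint and contain no small label. They lie among the first $N$ terms, because
\[
x_{8|S|}+1\leq 16n+Dn/25+1<dn/4-1<N/2-1.
\]
Their $32|S|$ labels will go to the $16|S|$ coarse helpers and their links. The remaining labels are called \emph{ordinary}. There are exactly as many of them as there are unreserved elements.

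\paragraph{Step 1.} We distribute the ordinary labels so that they nearly cancel at every vertex.

\begin{claim}\label{step1}
The unreserved elements can be labeled bijectively with the ordinary labels so that the labels at every vertex add up to a number in $[0,2n]$.
\end{claim}
\begin{proof}
Let $H$ be the graph on $V(G)\cup\{z\}$, where $z$ is a new vertex, consisting of the unreserved edges of $G$ and of an edge $zv$ for every unreserved vertex $v$. The edges of $H$ thus correspond to the unreserved elements. By Lemma~\ref{reserve}, all vertices of $G$ have even degree in $H$, and hence so does $z$. All vertices of $R$ are adjacent to $z$. Every vertex of $G$ has at least $d/3$ edges to $R$, of which at most $3000$ are reserved. So $H$ is connected, and it has an Euler tour starting and ending at $z$.

Assign the ordinary labels to the edges along this tour, in the order in which they occur in~(\ref{seq}). Two successive labels add up to $0$ or $1$, unless they are separated by a block, in which case their sum is $-(x_j-1)+(x_j+2)=3$. The tour passes through a vertex of $G$ at most $(d+1)/2$ times. The sum at this vertex is therefore between $0$ and $3(d+1)/2\leq 2n$.
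\end{proof}

\paragraph{Step 2.} We now use the edges between $B$ and $S$ to make the sums in $B$ exact.

\begin{claim}\label{step2}
The small elements can be labeled bijectively with the small labels so that the following hold, where $\sigma(v)$ is the sum of the labels placed at $v$ in Steps 1 and 2.
\begin{enumerate}
\item[(a)] For all $s\in S$ and $0\leq i\leq 30$, the label of $h_i(s)$ exceeds the label of its link by $2^i$.
\item[(b)] For every $v\in B$, $\sigma(v)=\tau(v)$.
\item[(c)] For every $s\in S$, $|\tau(s)-\sigma(s)|\leq 4\cdot 10^6n$.
\end{enumerate}
\end{claim}
\begin{proof}
We first treat the fine helpers one at a time. Together with their links they need $62|S|<n$ labels. When we come to $h_i(s)$, there is consequently some $y\in[-n,n]$ for which both $y$ and $y+2^i$ are unused. Give $y$ to the link and $y+2^i$ to the helper. As $2^i\leq n$, both labels are small, and their sum has absolute value at most $3n$. This secures (a).

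Next we treat the vertices $v\in B$ one at a time. There are at most $3n$ correcting edges, so fewer than $4n$ small labels are in use throughout this process. To obtain (b), the labels of the correcting edges of $v$ must add up to a certain integer $T$. By the bound on $\tau(v)$, Claim~\ref{step1} and the previous paragraph, $|T|\leq n+2n+3n=6n$. If $v$ has three correcting edges, give one of them any unused label from $[-2n,2n]$. In either case two correcting edges remain, and their labels must add up to some $T'$ with $|T'|\leq 8n$.

Among the $10n+1$ integers $y\in[-5n,5n]$, there are fewer than $8n$ for which $y$ or $T'-y$ is in use, and at most one for which $y=T'-y$. Choose any other $y$, and label the two edges with $y$ and $T'-y$. Both labels lie in $[-13n,13n]$, so they are small. A correcting edge has only one end in $B$, so these choices do not affect the other vertices of $B$.

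Finally, assign the unused small labels to the spare elements by an arbitrary bijection. No spare element is at a vertex of $B$, so (b) holds. There are at most $31+3000+216000+1<220000$ small elements at a vertex $s\in S$. Hence
\[
|\tau(s)-\sigma(s)|\leq n+2n+220000\cdot 16n<4\cdot 10^6n,
\]
which is (c).
\end{proof}

\paragraph{Step 3.} It remains to correct the sums in $S$ and to use up the blocks. For each $s\in S$ write
\begin{equation}\label{division}
\tau(s)-\sigma(s)=2D\,t_s+r_s,
\end{equation}
where $t_s$ and $r_s$ are integers and $0\leq r_s<2D=2^{31}$. By Claim~\ref{step2}(c) and Lemma~\ref{partition},
\begin{equation}\label{tbound}
|t_s|\leq \frac{4\cdot 10^6n}{2^{31}}+1\leq \frac{n}{200}\leq 4|S|.
\end{equation}

For every power $2^i$ that occurs in the binary expansion of $r_s$, exchange the labels of $h_i(s)$ and its link. By Claim~\ref{step2}(a), this raises the sum at $s$ by $2^i$, and it changes the sum at no other vertex. After all these exchanges, the sum at $s$ is $\sigma(s)+r_s$. The coarse helpers supply the other term in~(\ref{division}).

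\begin{claim}\label{step3}
The coarse helpers and their links can be labeled bijectively with the labels in the blocks so that every coarse helper and its link have opposite labels, and so that for every $s\in S$ the links of its coarse helpers have labels adding up to $2Dt_s$.
\end{claim}
\begin{proof}
Go through the vertices $s\in S$ with $t_s\neq 0$, and give each of them two blocks $j,j'$ that are not yet taken and satisfy $j-j'=t_s$. To see that this is possible, note that by~(\ref{tbound}) there are $8|S|-|t_s|\geq 4|S|$ pairs of indices with this difference. At most $2(|S|-1)$ blocks have been taken, and each of them belongs to at most two such pairs. Afterwards, distribute the other blocks arbitrarily so that every vertex of $S$ has eight blocks in total.

Each block of $s$ will label two coarse helpers of $s$ and their links. We specify the labels of the links, and give the helpers the opposite labels. If $t_s\neq 0$, take the link labels $x_j,\,x_j+1$ from block $j$ and the link labels $-x_{j'},\,-x_{j'}-1$ from block $j'$. These four labels add up to $2(x_j-x_{j'})=2Dt_s$.

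Six blocks of $s$ remain, or eight if $t_s=0$. From half of these blocks $i$ take the link labels $x_i+1,\,-x_i$, whose sum is $1$. From the other half take $x_i,\,-x_i-1$, whose sum is $-1$. These contributions cancel. In every case, each of the four labels of the block is used exactly once.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:three}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the three steps, every element has a label and every label has been used exactly once. Step 3 does not change the sum at any vertex $v\in B$, so $v$ has weight $\tau(v)$ by Claim~\ref{step2}(b). By Claim~\ref{step3} and~(\ref{division}), a vertex $s\in S$ has weight $\sigma(s)+r_s+2Dt_s=\tau(s)$. Adding $\lceil N/2\rceil$ to all labels gives the required total labeling.
\end{proof}

Corollary~\ref{cor:main} follows by letting $\tau$ run through the constant functions.

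We turn to Theorem~\ref{thm:three}, for which a more careful version of Step 1 leaves nothing to correct. Let $G$ be $d$-regular, where $d=4k-1$ and $k\geq 1$. Call an orientation of $G$ \emph{balanced} if the indegree and outdegree of every vertex differ by $1$. Its \emph{split graph} has a positive node $v^+$ and a negative node $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc from $u$ to $v$. One of the two nodes of a vertex has degree $2k$. The other has degree $2k-1$, and we call it \emph{short}. A component of the split graph is \emph{full} if it has no short node, and \emph{mixed} if it has both a positive and a negative short node.

\begin{claim}\label{orientation}
There is a balanced orientation of $G$ whose split graph has a mixed component and no full component.
\end{claim}
\begin{proof}
We first obtain a mixed component. Fix an edge $ab$. In $G-ab$ the vertices $a$ and $b$ have positive even degree, all other vertices have odd degree, and every component contains a vertex of odd degree. The edges of $G-ab$ can therefore be partitioned into open trails so that each vertex of odd degree is an end of exactly one trail, and no trail ends at $a$ or $b$. Cut one trail where it passes through $a$, and then cut one of the resulting trails where it passes through $b$. Every trail still has two distinct ends. Direct the trails so that the two with an end at $a$ run towards $a$ and the two with an end at $b$ run away from $b$. Direct the edge $ab$ from $a$ to $b$. This orientation is balanced, and the adjacent nodes $a^+$ and $b^-$ are short. Their component is mixed.

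Now suppose that a balanced orientation has a full component $K$. We will find a balanced orientation that has a mixed component and fewer full components. Repeating this proves the claim.

No component has exactly one short node, since its number of edges would then be congruent to both $0$ and $-1$ modulo $2k$, as counted from its two sides. Take a positive node $u^+$ of $K$. Then $u^-$ is short, so its component contains another short node $x$. Since $u^+$ has at least two neighbors, it has a neighbor $v^-$ with $v^+\neq x$. The nodes $u^-$, $v^+$ and $x$ are all short, so they lie outside $K$.

Reverse the arc from $u$ to $v$. This replaces the edge $u^+v^-$ by $v^+u^-$. The nodes $u^+$ and $v^-$ become short, while $u^-$ and $v^+$ get degree $2k$, so the new orientation is balanced. All degrees in $K$ were even, so $K$ had no bridge. Thus $K-u^+v^-$ is a component of the new split graph, and it is mixed. The component containing the new edge is not full, because it contains $x$, which is still short. All other components are unchanged.
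\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the split graph given by Claim~\ref{orientation}. Add a positive node $z^+$ adjacent to all short negative nodes, and a negative node $z^-$ adjacent to all short positive nodes. The resulting graph is bipartite. It is connected, since every component of the split graph is attached to $z^+$ or $z^-$, and a mixed component is attached to both. Identify the new edge at the short node of $v$ with the vertex $v$. Then the edges of this graph correspond to the $N$ elements of $G$, and the elements at $v$ correspond to the edges at $v^+$ and $v^-$.

All nodes other than $z^+$ and $z^-$ have degree $2k$. Hence there is an Euler trail $e_1,e_2,\dots,e_N$ that starts at $z^+$ and ends at $z^+$ or $z^-$. Define a total labeling by
\[
f(e_{2i-1})=i,\qquad f(e_{2i})=N+1-i.
\]
The trail alternates between positive and negative nodes. A passage through a negative node therefore uses edges $e_{2i-1}$ and $e_{2i}$, whose labels add up to $N+1$. A passage through a positive node uses edges $e_{2i}$ and $e_{2i+1}$, whose labels add up to $N+2$. For every vertex $v$ the trail passes exactly $k$ times through each of $v^+$ and $v^-$, so $w_f(v)=k(2N+3)$.
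\end{proof}

Corollary~\ref{cor:cubic} is the case $k=1$.

\section{Conclusion and remarks}
We have proved Conjecture~\ref{conj} for all $d\geq 10^{10}$ and for all $d\equiv 3\pmod 4$. Our arguments do not cover the finitely many remaining degrees. The constant $10^{10}$ was chosen to keep the estimates simple. However, Step 2 relies on having many more spare edges than vertices, so better estimates alone will not reach the smallest degrees. The case $d=2$ is of particular interest. There the roles of vertices and edges can be interchanged, and the conjecture becomes a question about the magic valuations of Kotzig and Rosa~\cite{KR} for disjoint unions of cycles.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{Gal} J. A. Gallian, A dynamic survey of graph labeling, \emph{Electron. J. Combin.}, DS6.
\bibitem{Gray} I. D. Gray, Vertex-magic total labelings of regular graphs, \emph{SIAM J. Discrete Math.} 21 (2007), 170--177.
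\bibitem{GM} I. D. Gray and J. A. MacDougall, Vertex-magic labelings of regular graphs II, \emph{Discrete Math.} 309 (2009), 5986--5999.
\bibitem{Iv} J. Ivan\v{c}o, On supermagic regular graphs, \emph{Math. Bohem.} 125 (2000), 99--114.
\bibitem{KKP} M. Kalkowski, M. Karo\'nski and F. Pfender, A new upper bound for the irregularity strength of graphs, \emph{SIAM J. Discrete Math.} 25 (2011), 1319--1321.
\bibitem{KM} J. S. Kimberley and J. A. MacDougall, All regular graphs of small odd order are vertex-magic, \emph{Australas. J. Combin.} 51 (2011), 175--199.
\bibitem{KR} A. Kotzig and A. Rosa, Magic valuations of finite graphs, \emph{Canad. Math. Bull.} 13 (1970), 451--461.
\bibitem{LM} Y. Lin and M. Miller, Vertex magic total labelings of complete graphs, \emph{Bull. Inst. Combin. Appl.} 33 (2001), 68--76.
\bibitem{Mac} J. A. MacDougall, Vertex-magic labeling of regular graphs, lecture at the DIMACS Connect Institute, 2002.
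\bibitem{MMSW} J. A. MacDougall, M. Miller, Slamin and W. D. Wallis, Vertex-magic total labelings of graphs, \emph{Util. Math.} 61 (2002), 3--21.
\bibitem{MW} A. M. Marr and W. D. Wallis, \emph{Magic Graphs}, 2nd ed., Birkh\"auser, 2013.
\bibitem{McQ} D. McQuillan, Vertex-magic cubic graphs, \emph{J. Combin. Math. Combin. Comput.} 48 (2004), 103--106.
\bibitem{P} J. Przyby{\l}o, Asymptotic confirmation of the Faudree--Lehel Conjecture on irregularity strength for all but extreme degrees, arXiv:1912.07858.
\bibitem{PW} J. Przyby{\l}o and F. Wei, Short proof of the asymptotic confirmation of the Faudree--Lehel Conjecture, arXiv:2109.13095.
\bibitem{Wal} W. D. Wallis, Vertex magic labelings of multiple graphs, \emph{Congr. Numer.} 152 (2001), 81--83.
\end{thebibliography}

\end{document}
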